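\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\swapnumbers
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{corol}[thm]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{definition}
\newtheorem{nota}[thm]{Notation}

\newcommand{\Am}{\mathbb A}
\newcommand{\Fm}{\mathbb F}
\newcommand{\Qm}{\mathbb Q}
\newcommand{\Tm}{\mathbb T}
\newcommand{\Zm}{\mathbb Z}
\newcommand{\GC}{\mathcal G}
\newcommand{\HC}{\mathcal H}
\newcommand{\OC}{\mathcal O}
\newcommand{\UC}{\mathcal U}
\newcommand{\XC}{\mathcal X}
\newcommand{\YC}{\mathcal Y}
\newcommand{\mm}{\mathfrak m}
\newcommand{\nn}{\mathfrak n}
\newcommand{\rb}{\overline\rho}
\newcommand{\rem}{\smallskip\noindent\textit{Remark.~}}
\DeclareMathOperator{\sh}{Sh}
\DeclareMathOperator{\spl}{Spl}
\DeclareMathOperator{\gal}{Gal}
\DeclareMathOperator{\frob}{Frob}
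\DeclareMathOperator{\fr}{Fr}
\DeclareMathOperator{\spec}{Spec}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Irreducibility and freeness: a short proof]{A short proof that Galois irreducibility implies freeness for KHT Shimura varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider a Kottwitz--Harris--Taylor Shimura variety of dimension $d-1$ with reflex field $F$, and a prime $l$ such that $[F(\zeta_l):F]>d$. A theorem of Boyer says that its $\overline\Zm_l$-cohomology, localized at a maximal ideal $\mm$ of the Hecke algebra, is free whenever $\rb_\mm$ is irreducible. We give a short proof. The main step, which holds for all $l$ and all $\mm$, is that every Galois constituent of the localized modulo $l$ cohomology is a constituent of $\rb_\mm$. It is obtained from cyclic covers of the varieties with Iwahori level.
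\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

With complex coefficients, a tempered automorphic representation can only contribute to the middle degree cohomology of a compact Shimura variety. Modulo $l$, one hopes for the same concentration after localizing at a system $\mm$ of Hecke eigenvalues whose Galois representation is sufficiently non-degenerate. The localized integral cohomology is then free.

Let $\sh_K$ be a Shimura variety of Kottwitz--Harris--Taylor (KHT) type, of dimension $d-1$ over the CM field $F$. To a system $\mm$ occurring in its modulo $l$ cohomology is attached a semisimple representation
$$\rb_\mm:\gal(\overline F/F)\longrightarrow GL_d(\overline\Fm_l).$$
Boyer \cite{boyer-imj}, and Caraiani and Scholze \cite{CS} for more general unitary groups, proved the concentration under a genericity condition on the eigenvalues of $\rb_\mm(\frob_v)$ at an auxiliary place $v$. Boyer later replaced this local condition by a global one.

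\begin{thmA}[Boyer \cite{boyer}]
Assume that $[F(\zeta_l):F]>d$ and that $\rb_\mm$ is irreducible. Then, for the $\overline\Zm_l$-local system $V_\xi$ attached to any algebraic representation $\xi$, the module $H^i(\sh_K\times_F\overline F,V_\xi)_\mm$ is free for $i=d-1$ and zero for $i\neq d-1$.
\end{thmA}

To our knowledge, the proof in \cite{boyer} is the only one so far in this generality. It uses integral filtrations of the nearby cycles by Harris--Taylor perverse sheaves, the cohomology of the Lubin--Tate tower, modular representations of $p$-adic groups, and a comparison of lattices involving two auxiliary places. Koshikawa \cite{koshikawa} obtained a number of cases, and a range of vanishing in general, from \cite{boyer-imj} and finite group theory.

The proof given here uses none of these tools. It rests on the following statement, in which nothing is assumed about $l$ or about the image of $\rb_\mm$.

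\begin{thmB}
For every $i$, each irreducible $\gal(\overline F/F)$-subquotient of $H^i(\sh_K\times_F\overline F,\overline\Fm_l)_\mm$ is a constituent of $\rb_\mm$.
\end{thmB}

For curves, statements of this kind follow from the congruence relation, cf.\ \cite{BLR}. In higher dimension, Emerton and Gee \cite{EG} derived them from the congruence relation under hypotheses on the image of $\rb_\mm$. We do not know an earlier source for the general case.

\rem The hypothesis $[F(\zeta_l):F]>d$ only serves to find a place $v$ with residue field $\Fm_p$ such that $p$ has order $>d$ modulo $l$. This has two consequences.
\begin{itemize}
\item The order of $GL_d(\Fm_p)$ is prime to $l$.
\item A non-empty subset of $\overline\Fm_l^\times$ stable under multiplication by $p$ has more than $d$ elements.
\end{itemize}

The argument has four steps. The first two start from the same fact: the ordinary locus is affine, so classes below the middle degree are detected on its complement.

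(1) At a place $v$ as above, if $\alpha$ is an eigenvalue of $\frob_v$ below the middle degree, then $p\alpha$ is an eigenvalue of $\rb_\mm(\frob_v)$ (Proposition \ref{prop-frob}). This is a count of subspaces of $\Fm_p^d$.

(2) At a place with $p\equiv1$ modulo a large power of $l$, the variety with Iwahori level has a cyclic cover of $l$-power degree, and a large subgroup of the covering group acts trivially on the nearby cycles at every non-ordinary point. As a result, the image of the norm on modulo $l$ cohomology comes from characteristic zero (Corollary \ref{coro-norm}).

(3) Using infinitely many such places and a descending induction on the degree, we deduce Theorem B from Kottwitz's description of the cohomology in characteristic zero (\S\ref{para-B}).

(4) If $\rb_\mm$ is irreducible and there is cohomology below the middle degree, then $\rb_\mm$ itself occurs in it. By (1), the set of eigenvalues of $\rb_\mm(\frob_v)$ is then stable under multiplication by $p$, which is impossible (\S\ref{para-A}).

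\smallskip

The result of step (1) is not new. It is a case of \cite[Theorem 1.3]{koshikawa}, which Koshikawa extracts from the arguments of \cite{boyer-imj}. We give a direct proof, in the spirit of the congruence relation of \cite{wedhorn}. The plan of first identifying the Galois constituents and then excluding them by a local obstruction is that of \cite{EG}. The covers of step (2) are quotients of the $\Gamma_1(p)$-covers described by Oort--Tate theory in \cite{HR}. The use of primes $p\equiv 1$ goes back to \cite{TW}. Step (3) was suggested by the principle, central to \cite{CG}, that a perfect complex with small support must have large amplitude, and by the vanishing of completed cohomology above the middle degree in \cite{scholze}. A bounded annihilation statement of the same flavour as Proposition \ref{prop-delta}, for an unramified Hecke operator, appears in \cite{AHTW}. None of the results mentioned in this paragraph is used below.

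\section{Recalls on KHT Shimura varieties}

We write $k=\overline\Fm_l$, and $\frob_v$ denotes a geometric Frobenius. We assume $d\geq2$, since for $d=1$ the varieties have dimension zero.

\subsection{The varieties and their Hecke algebras}

Let $F=F^+E$, with $F^+$ totally real and $E$ imaginary quadratic. Let $G/\Qm$ be the unitary similitude group of \cite[I.7]{HT}, attached to a division algebra $B$ of dimension $d^2$ over $F$, with signature $(1,d-1)$ at one real place of $F^+$ and $(0,d)$ at the others. All levels $K\subset G(\Am^\infty)$ are sufficiently small: for some prime $p_0$, the projection of $K$ to $G(\Qm_{p_0})$ is torsion free. Then $\sh_K$ is smooth and projective over $F$, of dimension $d-1$. For $K'$ open and normal in $K$, the map $\sh_{K'}\to\sh_K$ is an \'etale Galois cover with group $K/K'$.

\begin{nota}
We put $H^i(K,-)=H^i(\sh_K\times_F\overline F,-)$, and we write $L(K)$ for the quotient of $H^{d-1}(K,\Zm_l)$ by its torsion.

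Let $S$ be a finite set of primes containing $l$ and $p_0$, outside which $F$ and $B$ are unramified and $K$ is a product of hyperspecial subgroups. Let $\Tm^S$ be the unramified Hecke algebra outside $S$, with coefficients in $\overline\Zm_l$. Let $\spl(S)$ be the set of places $v$ of $F$ whose residue field is $\Fm_p$ for a prime $p\notin S$. This set has density one.
\end{nota}

Enlarging $S$ is harmless, because the old localizations are direct summands of the new ones. For $v\in\spl(S)$ we have $F_v=\Qm_p$, the prime $p$ splits in $E$ as $uu^c$ with $v\mid u$, and
$$G(\Qm_p)\simeq\Qm_p^\times\times GL_d(F_v)\times\prod_{w\mid u,\ w\neq v}GL_d(F_w).$$
For $0\leq j\leq d$, let $T_{v,j}\in\Tm^S$ be the double coset of $\bigl(p^{-j},\diag(p^{-1}1_j,1_{d-j}),1\bigr)$. The Hecke polynomial at $v$ is
$$P_v(\lambda)=\sum_{j=0}^d(-1)^jp^{\binom j2}\,T_{v,j}\,\lambda^{d-j}.$$
Let $\mm$ be a maximal ideal of $\Tm^S$ occurring in the modulo $l$ cohomology, and let $P_{\mm,v}\in k[\lambda]$ be the reduction of $P_v$. We normalize the semisimple representation $\rb_\mm$, cf.\ \cite[6.3.1]{CS} and \cite[Theorem 2.1]{koshikawa}, by
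$$\det\bigl(\lambda-\rb_\mm(\frob_v)\bigr)=P_{\mm,v}(\lambda)\qquad\text{for } v\in\spl(S).$$

\rem This is the normalization which occurs in the cohomology. The one in \cite{boyer} differs from it by duality and by a twist by a character, which comes from the cyclotomic character and the similitude factor. Irreducibility is not affected.

\subsection{Cohomology in characteristic zero}

Write
$$\varinjlim_K H^i(K,\overline\Qm_l)=\bigoplus_\Pi\Pi\otimes W^i(\Pi),$$
where $\Pi$ runs through the irreducible admissible representations of $G(\Am^\infty)$ and $W^i(\Pi)$ is a finite dimensional Galois representation. When $\Pi$ is unramified at $p$, let $P_{\Pi,v}$ be the specialization of $P_v$ at the Hecke eigenvalues of $\Pi$.

\begin{thm}[{Kottwitz \cite[Theorem 1]{kottwitz}}]\label{thm-kottwitz}
For each $\Pi$ which occurs, there is an integer $a(\Pi)$ such that, for all but finitely many $v\in\spl(S)$,
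$$\prod_i\det\bigl(\lambda-\frob_v\mid W^i(\Pi)\bigr)^{(-1)^i}=P_{\Pi,v}(\lambda)^{a(\Pi)}.$$
\end{thm}

\begin{corol}\label{coro-char0}
Let $Q$ be a set of primes of density zero, and let $\nn=\mm\cap\Tm^{S\cup Q}$. Let $K'\subset K$ be an open subgroup with the same components as $K$ outside $S\cup Q$. Then every Galois constituent of $(L(K')\otimes k)_\nn$ is a constituent of $\rb_\mm$.
\end{corol}

\begin{proof}
This module is the reduction of a stable lattice in a direct sum of representations $W^{d-1}(\Pi)$, where the Hecke eigenvalues of each $\Pi$ reduce to $\nn$. Since $W^i(\Pi)$ is pure of weight $i$, the factors on the left in Theorem \ref{thm-kottwitz} are pairwise coprime. So $\frob_v$ has characteristic polynomial $P_{\Pi,v}^{|a(\Pi)|}$ on $\bigoplus_iW^i(\Pi)$. This reduces to $P_{\mm,v}^{|a(\Pi)|}$ for a set of places of density one. By the theorems of Chebotarev and Brauer--Nesbitt, the semisimplified reduction of $\bigoplus_iW^i(\Pi)$ is a sum of copies of $\rb_\mm$.
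\end{proof}

\subsection{Integral models}\label{para-models}

Fix $v\in\spl(S)$, of residue characteristic $p$. We use three projective $\Zm_p$-schemes $\XC$, $\XC'$ and $\YC$, whose geometric special fibres we denote by $X$, $X'$ and $Y$.

\smallskip\noindent(a) \emph{Maximal level} \cite[III.4]{HT}.
The variety $\sh_K$ has a smooth model $\XC$, which is a moduli space of polarized abelian schemes $A$ with endomorphisms and level structure. One has $A[v^\infty]\simeq\GC^d$, for a Barsotti--Tate group $\GC$ of dimension $1$ and height $d$. The groups $A[w^\infty]$ for the other $w\mid u$ are \'etale, and $A[(u^c)^\infty]$ is dual to $A[u^\infty]$.

Let $X^{=1}$ be the open subset of $X$ where the connected part of $\GC$ has height $1$, and let $X^{\geq2}$ be its complement. The scheme $X^{=1}$ is \emph{affine}. Indeed it is the locus where $A$ is ordinary, that is, the non-vanishing locus of the Hasse invariant, which is a section of an ample line bundle.

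Let $x$ be a point of $\XC$ and $C\subset\GC_x$ a finite flat subgroup. We write $x/C$ for the point obtained from $x$ by the $p$-power isogeny which has kernel $C^d$ on $A[u^\infty]$ and which multiplies the polarization by the order of $C$. For $C\subset C'$ we have $(x/C)/(C'/C)=x/C'$. For $x\in X(\overline\Fm_p)$, the only connected subgroup $C$ of order $p^a$ in the one dimensional group $\GC_x$ is the kernel of the $a$-th power of Frobenius. The isogeny is then $A\to A^{(p^a)}$, so that
\begin{equation}\label{eq-fr}
x/C=\fr^a(x).
\end{equation}
Here $\fr$ is the Frobenius endomorphism of $X$. It acts on $H^i(X,k)=H^i(K,k)$ as $\frob_v$.

\smallskip\noindent(b) \emph{Drinfeld level} \cite[II.2 and III.4]{HT}.
Drinfeld bases $\phi:\Fm_p^d\to\GC[p]$ are classified by a finite morphism $\pi:\XC'\to\XC$, with an action of $GL_d(\Fm_p)$. The points above a geometric point $x$ are the surjections from $\Fm_p^d$ onto the group of points of $\GC_x[p]$. For each subspace $M\subset\Fm_p^d$, there is a finite flat subgroup $C_M\subset\GC[p]$ over $\XC'$, of order $p^{\dim M}$, for which $\phi|_M$ is a full set of sections. This gives morphisms
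$$f_M:\XC'\longrightarrow\XC,\qquad(x,\phi)\longmapsto x/C_M.$$
On the cohomology of the generic fibres, the definition of $T_{v,j}$ reads
\begin{equation}\label{eq-hecke}
\pi^*\circ T_{v,j}=\sum_{\dim M=j}f_M^*.
\end{equation}

\smallskip\noindent(c) \emph{Iwahori level} \cite[\S3]{TY}.
Flags $0=C_0\subset C_1\subset\dots\subset C_d=\GC[p]$ of finite flat subgroups, with $C_i$ of order $p^i$, are classified by a finite $\XC$-scheme $\YC$. Its generic fibre is the Shimura variety with Iwahori level at $v$. It is regular and strictly semistable. Its special fibre is the sum of $d$ smooth divisors $Y_1,\dots,Y_d$ meeting transversally, where $Y_i$ is the locus on which $C_i/C_{i-1}$ is connected.

Let $Y^{=1}$ and $Y^{\geq2}$ be the inverse images of $X^{=1}$ and $X^{\geq2}$. Thus $Y^{=1}$ is the set of points lying on exactly one $Y_i$. It is smooth and affine, of dimension $d-1$.

\section{About the non-ordinary locus}

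Both results of this section use Artin's vanishing theorem in its Poincar\'e dual form: on a smooth affine variety of dimension $d-1$, a local system has $H^i_c=0$ for $i<d-1$.

\subsection{Frobenius eigenvalues in maximal level}

\begin{prop}\label{prop-frob}
Let $v\in\spl(S)$ be such that $p$ has order $>d$ modulo $l$, and let $i<d-1$. If $\alpha$ is an eigenvalue of $\frob_v$ on $H^i(K,k)_\mm$, then $P_{\mm,v}(p\alpha)=0$.
\end{prop}

\begin{proof}
Since $\frob_v$ commutes with $\Tm^S$, there is a non-zero class $c\in H^i(X,k)$ killed by $\mm$ and such that $\fr^*c=\alpha c$.

We use the following remark twice. Suppose that a finite group $\Gamma$ of order prime to $l$ acts on the source of a finite surjective morphism $\pi$, and that the geometric fibres are its orbits. Then $(\pi_*k)^\Gamma=k$, as one sees on stalks. So $\pi^*$ identifies the cohomology of the target with the $\Gamma$-invariants in that of the source.

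First apply this to $GL_d(\Fm_p)$ and to both fibres of $\XC'\to\XC$. As $\XC$ is smooth and proper, we find that the specialization map of $\XC'$ is injective on $H^i(X',k)^{GL_d(\Fm_p)}$. Both sides of \eqref{eq-hecke} take invariant values, so \eqref{eq-hecke} also holds on the special fibres.

Next write $\Fm_p^d=D\oplus D'$ with $\dim D=2$, and let $Z\subset X'$ be the reduced closed subscheme on which $\phi(D)=0$. It maps onto $X^{\geq2}$, and the fibres are the orbits of $GL(D')$. So $H^i(X^{\geq2},k)\to H^i(Z,k)$ is injective. The map $H^i(X,k)\to H^i(X^{\geq2},k)$ is injective as well, because $H^i_c(X^{=1},k)=0$. Hence $(\pi^*c)|_Z\neq0$.

Let $M$ be a subspace of $\Fm_p^d$, with projection $N$ to $D'$. Put $a=\dim(M\cap D)$ and $b=\dim N$. At a point of $Z(\overline\Fm_p)$, the groups $C_M$ and $C_N$ have orders $p^{a+b}$ and $p^b$, and they have the same \'etale part $\phi(M)=\phi(N)$. The connected subgroups of $\GC_x$ form a chain, so $C_N\subset C_M$, and the quotient is connected of order $p^a$. By \eqref{eq-fr}, we get $f_M=\fr^a\circ f_N$ on the reduced scheme $Z$. Therefore
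$$(f_M^*c)|_Z=\alpha^a\,(f_N^*c)|_Z.$$

For given $N$ and $a$, choosing $M$ amounts to choosing $M\cap D$ and a linear map $N\to D/(M\cap D)$. There are $\nu_a\,p^{(2-a)b}$ choices, where $(\nu_0,\nu_1,\nu_2)=(1,p+1,1)$. Using \eqref{eq-hecke} and $\binom{a+b}2=\binom a2+ab+\binom b2$, we obtain in $H^i(Z,k)[\lambda]$
\begin{multline*}
P_{\mm,v}(\lambda)\,(\pi^*c)|_Z=\Bigl(\sum_{a=0}^2(-1)^a\nu_a\,p^{\binom a2}\alpha^a\lambda^{2-a}\Bigr)\\
\times\Bigl(\sum_{N\subset D'}(-1)^bp^{\binom b2+2b}\lambda^{d-2-b}\,(f_N^*c)|_Z\Bigr).
\end{multline*}
The first factor is $(\lambda-\alpha)(\lambda-p\alpha)$. Now set $\lambda=p\alpha$.
\end{proof}

\subsection{Nearby cycles for a cyclic cover of the Iwahori level}\label{para-cover}

In this subsection $l$ is arbitrary.

\begin{nota}\label{nota-cover}
Fix a power $m$ of $l$ with $m\geq d$, and put $n=m^3$. Let $v\in\spl(S)$ be such that $p\equiv1\bmod n$. Let $J\subset GL_d(\Fm_p)$ be the upper triangular subgroup, and let $J'$ be the kernel of the surjection
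$$J\longrightarrow\mu_n(\Fm_p),\qquad g\longmapsto\bigl(g_{11}\,g_{22}^2\cdots g_{dd}^d\bigr)^{(p-1)/n}.$$
Let $K(J)$ and $K(J')$ be their inverse images under the reduction map $K\to GL_d(\Fm_p)$ at $v$. Then
$$f:\sh_{K(J')}\longrightarrow\sh_{K(J)}$$
is a Galois cover whose group $\Delta=J/J'$ is cyclic of order $n$. We fix a generator $t$ of $\Delta$. Its action on cohomology commutes with $\gal(\overline F/F)$ and with $\Tm^{S\cup\{p\}}$.
\end{nota}

Let $\Lambda=\Zm/l^e\Zm$ with $e\geq1$, and let $R\Psi$ be the nearby cycles functor of $\YC$. For a geometric point $x$ of $Y$, put
$$I=\{i: x\in Y_i\},\qquad\UC_x=\spec\bigl(\OC^{sh}_{\YC,x}\otimes_{\Zm_p^{nr}}\overline\Qm_p\bigr),$$
and choose $i_0\in I$. The stalk of $R^j\Psi(f_*\Lambda)$ at $x$ is $H^j(\UC_x,f_*\Lambda)$. We need two classical facts.
\begin{itemize}
\item \cite{OT} A finite flat group scheme of order $p$ over a $\Zm_p$-scheme is Zariski locally of the form $\spec\OC[z]/(z^p-az)$, where $a$ divides $p$ and $\Fm_p^\times$ acts on $z$ through the Teichm\"uller character.
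\item \cite[\S2]{RZ}, see also \cite[\S1]{saito}. Since $\YC$ is strictly semistable, $H^*(\UC_x,\Fm_l)$ is the exterior algebra on the Kummer classes of local equations of the $Y_i$, for $i\in I\setminus\{i_0\}$. Tate twists are ignored here.
\end{itemize}

\begin{lemma}\label{lem-stalk}
On $Y^{=1}$, the complex $R\Psi(f_*\Lambda)$ is a local system placed in degree $0$. On $Y^{\geq2}$, the element $t^m$ acts trivially on each $R^j\Psi(f_*\Lambda)$.
\end{lemma}

\begin{proof}
Near $x$, write $C_i/C_{i-1}=\spec\OC[z_i]/(z_i^p-a_iz_i)$. The function $a_i$ divides $p$ and vanishes exactly on $Y_i$. Since the special fibre is reduced, $a_i$ is an equation of $Y_i$. So $a_i$ is a unit at $x$ for $i\notin I$, and $\prod_{i\in I}a_i$ is $p$ times a unit.

On the generic fibre, the $\Fm_p^\times$-torsor of generators of $C_i/C_{i-1}$ is given by $z_i^{p-1}=a_i$. By the definition of $J'$, the $\mu_n$-torsor $f$ is therefore given by
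$$y^n=a_1a_2^2\cdots a_d^d,\qquad\text{where } y=(z_1z_2^2\cdots z_d^d)^{(p-1)/n}.$$
Units are $n$-th powers \'etale locally on $\YC$, and $p$ is an $n$-th power in $\overline\Qm_p$. Hence, on the geometric generic fibre of an \'etale neighbourhood of $x$, this torsor is isomorphic to
\begin{equation}\label{eq-kummer}
y^n=\prod_{i\in I\setminus\{i_0\}}a_i^{\,i-i_0}.
\end{equation}
If $x\in Y^{=1}$, this torsor is trivial and $\YC$ is smooth at $x$. This proves the first assertion.

Now let $x\in Y^{\geq2}$. The $l$-power roots of the $a_i$, for $i\in I\setminus\{i_0\}$, form a torsor on $\UC_x$ under $\Omega=\Zm_l(1)^{I\setminus\{i_0\}}$. So each finite $l$-primary discrete $\Omega$-module $R$ defines a local system on $\UC_x$, and there are natural maps
$$H^j(\Omega,R)\longrightarrow H^j(\UC_x,R).$$
For $R=\Fm_l$ these are isomorphisms, since both sides are the exterior algebra on the same classes. As $\Omega$ is a pro-$l$ group, any $R$ is a successive extension of copies of $\Fm_l$. So they are isomorphisms for all $R$.

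By \eqref{eq-kummer}, the sheaf $f_*\Lambda$ corresponds to $R=\Lambda[\Delta]$, on which $\Omega$ acts through a homomorphism $\Omega\to\Delta$ whose image is generated by the $t^{i-i_0}$ for $i\in I$. There is at least one $i\neq i_0$ in $I$, and $0<|i-i_0|<m$. As $\Delta$ is a cyclic $l$-group and $m$ is a power of $l$, the image contains $t^m$. Thus $t^m$ acts on $R$ as an element of the abelian group $\Omega$, and such an element acts trivially on $H^j(\Omega,R)$.
\end{proof}

\begin{prop}\label{prop-delta}
The element $\delta=(t^m-1)^{d-1}$ kills $H^i(K(J'),\Zm/l^e\Zm)$ for all $e\geq 1$ and all $i\neq d-1$.
\end{prop}

\begin{proof}
Let $i<d-1$. Since $\YC$ is proper, the group in question is $H^i(Y,R\Psi f_*\Lambda)$. The first part of Lemma \ref{lem-stalk} gives $H^i_c(Y^{=1},R\Psi f_*\Lambda)=0$, so it embeds in $H^i(Y^{\geq2},R\Psi f_*\Lambda)$. The latter has a $\Delta$-stable filtration whose graded pieces are subquotients of the groups $H^{i-j}(Y^{\geq2},R^j\Psi f_*\Lambda)$, for $0\leq j\leq i$. There are at most $d-1$ of them, and each is killed by $t^m-1$, by the second part of the lemma.

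The case $i>d-1$ follows by Poincar\'e duality, because the transpose $(t^{-m}-1)^{d-1}$ of $\delta$ is a unit multiple of $\delta$.
\end{proof}

\begin{corol}\label{coro-norm}
Let $\mathrm N=1+t+\dots+t^{n-1}$. For every $i$, the image of $\mathrm N$ on $H^i(K(J'),k)$ is a subquotient of $L(K(J'))\otimes k$, compatibly with the actions of $\gal(\overline F/F)$ and $\Tm^{S\cup\{p\}}$.
\end{corol}

\begin{proof}
In $\Fm_l[\Delta]$ we have $\mathrm N=(t-1)^{n-1}$ and $\delta^2=(t-1)^{2m(d-1)}$. Since $2m(d-1)<m^3=n$, the element $\mathrm N$ is a multiple of $\delta^2$. So it is enough to treat the image of $\delta^2$, which is zero unless $i=d-1$.

Write $H^i=H^i(K(J'),\Zm_l)$. By Proposition \ref{prop-delta}, $\delta$ kills $H^d$. It also kills the torsion of $H^{d-1}$, which is a quotient of $H^{d-2}(K(J'),\Zm/l^e\Zm)$ for large $e$. Consider the exact sequence
$$0\to H^{d-1}/l\longrightarrow H^{d-1}(K(J'),\Fm_l)\longrightarrow H^d[l]\to0.$$
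The first fact shows that $\delta$ maps the middle term into $H^{d-1}/l$. The second shows that $\delta(H^{d-1}/l)$ is a quotient of $L(K(J'))/l$. So the image of $\delta^2$ is contained in a quotient of $L(K(J'))/l$.
\end{proof}

\section{From irreducibility to freeness}

\subsection{Galois constituents modulo $l$}\label{para-B}

We prove Theorem B. Say that a $k[\gal(\overline F/F)]$-module is \emph{of type $\mm$} if all its irreducible subquotients are constituents of $\rb_\mm$. This property is preserved by subquotients, extensions, sums and filtered colimits.

\begin{nota}
Infinitely many primes split completely in $F(\zeta_n)$. So we can choose places $v_1,v_2,\dots$ in $\spl(S)$ whose residue characteristics $p_r$ are distinct, are congruent to $1$ modulo $n$, and form a set $Q$ of density zero. Put $\nn=\mm\cap\Tm^{S\cup Q}$ and
$$\Gamma_r=GL_d(\Fm_{p_r}),\qquad\Gamma=\prod_{r\geq1}\Gamma_r.$$
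We write $\Gamma_{<r}$ and $\Gamma_{\geq r}$ for the partial products, viewed as subgroups of $\Gamma$. Let $J'_r\subset J_r\subset\Gamma_r$ be the subgroups of \ref{nota-cover}.

Reduction at the places $v_r$ gives a surjection $K\to\Gamma$. Let $K(U')$ be the inverse image of an open subgroup $U'$. For a closed subgroup $U$ of $\Gamma$, put
$$\HC^i(U)=\varinjlim_{U'\supset U\text{ open}}H^i(K(U'),k)_\nn.$$
We say that $U$ has \emph{finite support} if it is contained in some $\Gamma_{<r}$.
\end{nota}

\begin{prop}\label{prop-limit}
If $U$ has finite support, then $\HC^i(U)$ is of type $\mm$ for every $i$.
\end{prop}

\begin{proof}
We use descending induction on $i$, for all such $U$ at once. For $i>2d-2$ the groups vanish. Assume the result in degree $i+1$.

Take any $r$ such that $U\subset\Gamma_{<r}$. The subgroups $U_r=U\times J_r$ and $U'_r=U\times J'_r$ have finite support. For $s>r$, the cover
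$$f:\sh_{K(U'_r\times\Gamma_{\geq s})}\longrightarrow\sh_{K(U_r\times\Gamma_{\geq s})}$$
is the one of \S\ref{para-cover}, for the place $v_r$ and the level $K(U\times\Gamma_r\times\Gamma_{\geq s})$. As $s$ grows, these covers are pulled back from one another. In the limit we get pullback and trace maps
$$f^*:\HC^i(U_r)\to\HC^i(U'_r),\qquad\tr:\HC^i(U'_r)\to\HC^i(U_r),\qquad f^*\circ\tr=\mathrm N.$$
We make two observations.

(i) \emph{The image of $\mathrm N$ is of type $\mm$.} For each $s$ this follows from Corollaries \ref{coro-norm} and \ref{coro-char0}, and it passes to the limit.

(ii) \emph{The cokernel of $\tr$ is of type $\mm$.} The trace $f_*k\to k$ is a surjection of sheaves, with kernel $(t-1)f_*k$. The powers of $t-1$ give a finite filtration of this kernel whose graded pieces are the constant sheaf $k$. All this is defined over $F$, and is compatible with $\Tm^{S\cup Q}$ and with change of $s$. By the long exact sequences, the cokernel of $\tr$ is a successive extension of subquotients of $\HC^{i+1}(U_r)$. That module is of type $\mm$ by the induction hypothesis.

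The image of $f^*$ contains that of $\mathrm N=f^*\circ\tr$, and the quotient is a quotient of the cokernel of $\tr$. So the image of $f^*$ is of type $\mm$.

Finally, $\HC^i(U)$ is the union, over all large $r$, of the images of $\HC^i(U\times\Gamma_{\geq r})$. Each of these maps factors as
$$\HC^i(U\times\Gamma_{\geq r})\longrightarrow\HC^i(U_r)\xrightarrow{\ f^*\ }\HC^i(U'_r)\longrightarrow\HC^i(U).$$
Hence $\HC^i(U)$ is a union of submodules of type $\mm$.
\end{proof}

\begin{proof}[Proof of Theorem B]
The Hochschild--Serre spectral sequence of the tower is Hecke and Galois equivariant. After localization at $\nn$ it reads
$$H^a\bigl(\Gamma,\HC^b(\{1\})\bigr)\Longrightarrow H^{a+b}(K,k)_\nn.$$
By Proposition \ref{prop-limit}, the discrete $\Gamma$-module $\HC^b(\{1\})$ is of type $\mm$. As Galois modules, its groups of continuous cochains are filtered colimits of finite sums of copies of it. So all the terms on the left are of type $\mm$. The same then holds for $H^i(K,k)_\nn$, and for its direct summand $H^i(K,k)_\mm$.
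\end{proof}

\subsection{Vanishing outside the middle degree}\label{para-A}

From now on, $[F(\zeta_l):F]>d$ and $\rb_\mm$ is irreducible.

\begin{prop}\label{prop-vanishing}
For every level $K$ and every $i<d-1$, we have $H^i(K,k)_\mm=0$.
\end{prop}

\begin{proof}
By Chebotarev's theorem, there is a place $v\in\spl(S)$ whose Frobenius generates the cyclic group $\gal(F(\zeta_l)/F)$. Its residue characteristic $p$ then has order $>d$ modulo $l$. Let $\Sigma\subset k^\times$ be the set of roots of $P_{\mm,v}$. It is non-empty and has at most $d$ elements.

Suppose that $H^i(K,k)_\mm\neq0$. By Theorem B and irreducibility, $\rb_\mm$ is a subquotient of it. So every $\alpha\in\Sigma$ is an eigenvalue of $\frob_v$ on $H^i(K,k)_\mm$. Proposition \ref{prop-frob} gives $p\Sigma\subset\Sigma$. Then $\Sigma$ has more than $d$ elements, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem A]
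Let $V$ be a finite dimensional smooth $k$-representation of the projection of $K$ to $G(\Qm_l)$, regarded as a local system on $\sh_K$. Let $K'$ be the kernel of the action of $K$ on $V$. It has the same components as $K$ outside $S$. The spectral sequence
$$H^a\bigl(K/K',H^b(K',k)_\mm\otimes V\bigr)\Longrightarrow H^{a+b}(K,V)_\mm$$
and Proposition \ref{prop-vanishing} show that $H^i(K,V)_\mm=0$ for $i<d-1$.

Let $\mm^\vee$ be the image of $\mm$ under the involution of $\Tm^S$ induced by $g\mapsto g^{-1}$. This involution inverts the Satake parameters, so $\rb_{\mm^\vee}\simeq\rb_\mm^\vee(1-d)$ is also irreducible. By Poincar\'e duality, $H^i(K,V)_\mm$ is dual to $H^{2d-2-i}(K,V^\vee)_{\mm^\vee}$. Hence it vanishes for $i>d-1$ too.

The local system $V_\xi$ comes from a local system $V_\OC$ over the ring of integers $\OC$ of a finite extension of $\Qm_l$. We take $\OC$ large enough for its residue field to contain the eigenvalues of $\mm$, and we let $\varpi$ be a uniformizer. In the exact sequences
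$$0\to H^i(K,V_\OC)_\mm/\varpi\longrightarrow H^i(K,V_\OC/\varpi)_\mm\longrightarrow H^{i+1}(K,V_\OC)_\mm[\varpi]\to0,$$
the middle term vanishes for $i\neq d-1$. By Nakayama's lemma, the finitely generated module $H^i(K,V_\OC)_\mm$ is zero for $i\neq d-1$. The sequence for $i=d-2$ shows that $H^{d-1}(K,V_\OC)_\mm$ has no torsion, so it is free. It remains to extend scalars to $\overline\Zm_l$.
\end{proof}

\end{document}
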